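\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\co}{\mathbf{a}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sk}{\mathrm{S}}
\newcommand{\Mk}{\mathrm{M}}
\newcommand{\Hk}{\mathcal{H}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{theointro}{Theorem}
\newtheorem{corointro}{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cusp forms of small weight on the exceptional tube domain}
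\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weights in which the integral exceptional group $\mathsf{E}_7(\Z)$ has a nonzero holomorphic cusp form on the $27$-dimensional tube domain. They are the even integers $k\geq 20$ other than $22$. In particular, Baily's modular variety has geometric genus $0$. We also prove that the cusp forms of weight $20$ form a space of dimension $2$, so that the Kim--Yamauchi lift of $\Delta$ does not span it. The proofs combine a valence inequality for Fourier--Jacobi coefficients with a classification of the integral octonionic matrices whose adjoint has a large minimum.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{Modular forms for $\mathsf{E}_7(\Z)$}

Let $\OO$ be Coxeter's order of integral octonions and $J$ the lattice of Hermitian $3\times3$ matrices over $\OO$. Baily \cite{Baily} defined an arithmetic group $\Gamma$ of type $\mathsf{E}_7$ acting on the tube domain
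$$\mathfrak{T}=\{Z\in J\otimes\C \mid \operatorname{Im}Z>0\}.$$
It is generated by the translations by $J$ and by $Z\mapsto -Z^{-1}$. We write $\Mk_k(\Gamma)$ for the space of holomorphic modular forms of weight $k$, and $\Sk_k(\Gamma)$ for the subspace of cusp forms. Both vanish for odd $k$. A modular form has an expansion
$$F(Z)=\sum_{T\in J,\ T\geq0}\co_F(T)\,e^{2i\pi(T,Z)},$$
and it is cuspidal when only positive definite $T$ occur.

Several constructions of such forms are known. The Fourier coefficients of Baily's Eisenstein series $\E_k$ were computed by Karel \cite{Karel}. Kim \cite{Kim} continued these series to small weights and found the singular forms $\E_4$ and $\E_8$. Kim and Yamauchi \cite{KY} attached a nonzero element of $\Sk_k(\Gamma)$ to each eigenform in $\Sk_{k-8}(\SL_2(\Z))$, which shows that $\Sk_k(\Gamma)\neq0$ for $k=20$ and for every even $k\geq24$. More recent work concerns the periods of these lifts \cite{KKY} and the convergence of formal Fourier series \cite{Pollack}.

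Much less is known about upper bounds. For the octonionic domain of degree $2$, the whole ring of modular forms has been determined \cite{HU,DKW}. For Siegel modular forms, many spaces of small weight have been computed (see for instance \cite{DI,PY}). For $\Gamma$, as far as we know, neither the least weight of a cusp form nor the dimension of any nonzero space $\Sk_k(\Gamma)$ has been determined. Our first result decides in every weight whether cusp forms exist.

\begin{theointro}\label{thm1}
We have $\Sk_k(\Gamma)\neq0$ if, and only if, $k$ is even, $k\geq20$ and $k\neq22$.
\end{theointro}

The weights are thus exactly those of the Kim--Yamauchi lifts. These lifts nevertheless fail to span the cusp forms, even in the least weight. By Elkies and Gross \cite{EG}, the positive elements of determinant $1$ in $J$ form two classes: that of the identity $I$, and that of an indecomposable element which we denote by $T_1$. The lift of a normalised eigenform has coefficient $1$ at both.

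\begin{theointro}\label{thm2}
The map $F\mapsto(\co_F(I),\co_F(T_1))$ is an isomorphism $\Sk_{20}(\Gamma)\to\C^2$.
\end{theointro}

The orthogonal complement of the lift of $\Delta$ is therefore spanned by a cuspidal eigenform of weight $20$ which is not a Kim--Yamauchi lift. We also obtain the following.

\begin{corointro}\label{cor1}
For even $k\leq20$, the dimension of $\Mk_k(\Gamma)$ is given by
$$\begin{array}{c|ccccccccccc}
k&0&2&4&6&8&10&12&14&16&18&20\\ \hline
\dim \Mk_k(\Gamma)&1&0&1&0&1&0&2&1&3&2&6
\end{array}$$
\end{corointro}

\begin{corointro}\label{cor2}
A smooth projective model of $\Gamma\backslash\mathfrak{T}$ has geometric genus $0$.
\end{corointro}

\subsection{Vanishing and existence}

Let $F$ be a nonzero cusp form of weight $k$. Choose $T$ with $\co_F(T)\neq0$ and with $n=\det T$ as small as possible, and let $d$ be the least principal $2\times2$ minor of a matrix equivalent to $T$. The corresponding Fourier--Jacobi coefficient of $F$ gives a vector-valued elliptic modular form of weight $k-8$ vanishing to order $n/d$. It follows that
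$$n/d\leq (k-8)/12.$$
On the other hand, Mordell's argument for Hermite constants \cite{Mordell} gives $d^3\leq8n^2$. Only finitely many $T$ remain. For $k\leq22$ we show in \S\ref{secclass} that they lie in at most $8$ classes, and in \S\ref{secvan} we examine them one by one. This way of combining reduction theory with a bound on the order of vanishing goes back to Siegel and Eichler, and was developed by Poor and Yuen \cite{PY}. What makes it effective here is that we minimise the determinant, and that the surviving classes are almost determined by it.

The second form of weight $20$ is constructed in \S\ref{secex}. We apply a Hecke operator to an explicit polynomial in Eisenstein series. If the lift of $\Delta$ spanned $\Sk_{20}(\Gamma)$, a certain ratio of Fourier coefficients would be an integer, and we find that it has denominator $31$. All the numbers involved are listed in \S\ref{sectab}.

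\section{Hermitian matrices over the integral octonions}

\subsection{The order $\OO$}\label{parO}

We denote the norm by $\N$ and set $(x,y)=\Tr(x\bar y)$. Then $\OO$ is an $\mathsf{E}_8$ lattice whose roots are the $240$ units. We shall use the following classical facts (see \cite{CS}, and \cite{BS} for the last one).

\begin{itemize}
\item[(O1)] Every $x\in\OO\otimes\R$ satisfies $\N(x-\lambda)\leq1/2$ for some $\lambda\in\OO$. This bound is optimal only for the points $x\in z/2+\OO$ with $\N(z)=2$.
\item[(O2)] Among the nonzero classes of $\OO/2\OO$, there are $120$ of least norm $1$ and $135$ of least norm $2$. The latter are called \emph{singular}. In $\OO/3\OO$ there are $240$, $2160$, $2240$ and $1920$ classes of least norm $1$, $2$, $3$ and $4$.
\item[(O3)] The rotations of $\OO$ act transitively on the primitive elements of each norm $\leq4$. Each of these elements is orthogonal to a root system of type $\mathsf{A}_5$.
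\item[(O4)] The left and right annihilators of a singular class in $\OO/2\OO$ are Lagrangian subspaces, with $16$ elements. Left and right annihilators form the two families of Lagrangians. The left annihilators of two distinct singular classes have $4$ elements in common if these classes are orthogonal, and only $0$ otherwise.
\end{itemize}

\subsection{Binary matrices}

Write $[a,z,b]$ for the Hermitian matrix with diagonal entries $a,b\in\Z$ and upper right entry $z\in\OO$. These matrices form the even unimodular Lorentzian lattice $L$ of rank $10$, with
$$\det[a,z,b]=ab-\N(z),\qquad \langle[a,z,b],[a',z',b']\rangle=ab'+a'b-(z,z').$$
A \emph{null vector} is a nonzero $v\geq0$ with $\det v=0$. Two null vectors which are not proportional have a positive product. \emph{Equivalence} in $L$ refers to the even Weyl group of $L$, which is the octonionic modular group \cite{KNP} and is transitive on primitive null vectors. For $S>0$, the integers $\langle S,v\rangle$, with $v$ primitive null, are the \emph{values} of $S$. The least one is denoted $\min S$.

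Fix $z_0\in\OO$ of norm $2$ and set
$$I_2=[1,0,1],\qquad \Lambda=[2,z_0,2],\qquad\Omega=[2,1,2],\qquad\Lambda'=[2,z_0,3].$$

\begin{lemm}\label{lembin}
Every $S>0$ in $L$ satisfies $(\min S)^2\leq2\det S$, with equality only if $S$ is equivalent to a multiple of $\Lambda$. There is at most one class with $(\det S,\min S)$ equal to each of $(3,2)$, $(15,5)$ and $(21,6)$. The classes of type $(4,2)$ are those of $2I_2$ and $\Lambda'$.
\end{lemm}

\begin{proof}
We may assume $S=[a,z,b]$ with $a=\min S\leq b$ and with $z$ of least norm in $z+a\OO$. The first assertion follows from (O1). Moreover, $z$ is conjugate to a dominant weight of $\mathsf{E}_8$ of level $\leq a$. The nonzero dominant weights of level $\leq 6$ have the following norms:
$$\begin{array}{c|c|c|c|c}
\text{level }2&3&4&5&6\\ \hline
1,2&3,4&4,5,6,7,8&7,8,9,10,11&9,10,11,12,12,13,13,14,15,16,16,18
\end{array}$$
Each is fixed by a reflection. The other assertions follow; for the types $(15,5)$ and $(21,6)$ we get $a=b$ and $\N(z)=10$ and $15$ respectively.
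\end{proof}

Both $\Lambda$ and $\Lambda'$ take the value $3$. There are $18$ null vectors $v$ with $\langle\Lambda,v\rangle=2$. They are $[1,0,0]$, $[0,0,1]$, $[1,z_0,2]$, $[2,z_0,1]$, and the $14$ vectors $[1,u,1]$ with $(z_0,u)=2$. Two distinct ones have product $1$, except for the $9$ pairs with $v+v'=\Lambda$, which have product $2$.

\subsection{Ternary matrices}\label{parter}

We write elements of $J$ as
$$T=(a,b,c;x,y,z)=\begin{pmatrix}a&z&\bar y\\ \bar z&b&x\\ y&\bar x&c\end{pmatrix}.$$
The determinant and the adjoint are
\begin{align*}
\det T&=abc-a\N(x)-b\N(y)-c\N(z)+\Tr(xyz),\\
T^\#&=(bc-\N(x),\,ca-\N(y),\,ab-\N(z);\ \overline{yz}-ax,\,\overline{zx}-by,\,\overline{xy}-cz).
\end{align*}
We have $(T^\#)^\#=(\det T)T$ and $\det T^\#=(\det T)^2$. We set $X\times Y=(X+Y)^\#-X^\#-Y^\#$ and denote the trace form by $(X,Y)$.

Let $M$ be the group of automorphisms of the lattice $J$ preserving $\det$. \emph{Equivalence} in $J$, written $\simeq$, refers to $M$. The Fourier coefficients of a modular form are constant on equivalence classes. The group $M$ contains the permutations of the indices and the elementary transformations with coefficients in $\OO$. Every singular $T\geq0$ is equivalent to some $S\oplus0$ with $S\in L$ \cite{Baily}. We say that $T$ \emph{contains} $S\in L$ if $S$ is a principal block of a matrix equivalent to $T$.

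For $T>0$, let $m(T)$ be the least diagonal entry, and $d(T)$ the least principal $2\times2$ minor, of a matrix equivalent to $T$. Equivalently, these are the minima of $(v,T)$ and of $(v,T^\#)$ over the elements $v\geq0$ of rank $1$ in $J$.

The integral spin group $\Spin(L)$ is an extension by $\pm1$ of the even Weyl group of $L$. It embeds in $M$: it fixes $a$, acts naturally on $[b,x,c]$, and acts on $(y,z)\in\OO^2$ by a half-spin representation. The subgroup $\Sigma$ fixing the diagonal acts on each of $x$, $y$ and $z$ through the full group of rotations of $\OO$. Put
\begin{equation}\label{defR}
R(T)=[\,ab-\N(z),\ ax-\overline{yz},\ ac-\N(y)\,]\in L .
\end{equation}
This is $a$ times a Schur complement, so $\det R(T)=a\det T$. The map $R$ is $\Spin(L)$-equivariant. It is unchanged by the elementary transformations which translate $y$ and $z$ by elements of $a\OO$. Hence \emph{the class of $T$ is determined by $a$, by $R(T)$ and by $(y,z)\bmod a$.}

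Given a primitive null vector $v$, move it to $[0,0,1]$ by $\Spin(L)$ and let $z_v$ be the new entry $z$. It depends linearly on $(y,z)$, and is well defined up to a rotation of $\OO$. The matrix $T$ contains a block $[a,z_v,*]$ of determinant $\langle R(T),v\rangle$. In particular we have $\min R(T)\geq d(T)$. We apply Lemma \ref{lembin} to a block of determinant $d(T)$, and to $R(T)$ when $a=m(T)$, and get
\begin{equation}\label{mordell}
m(T)^2\leq2\,d(T),\qquad d(T)^2\leq2\,m(T)\det T.
\end{equation}

\begin{lemm}\label{lemA6}
Let $B\subset\Spin(L)$ be the inverse image of the alternating group of a root system of type $\mathsf{A}_5$ in $L$, so that $|B|=720$. Call \emph{special} the element $-1$, the elements of order $5$, and the lifts of order $3$ of the $3$-cycles.
\begin{enumerate}
\item A special element does not have the eigenvalue $1$ on $\OO^2$.
\item A subgroup of $B$ without special elements has order $1$ or $3$.
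\item If the root system lies in $\OO\subset L$, then $B\subset\Sigma$, and $B$ is transitive on the units in each of the coordinates $y$ and $z$.
\end{enumerate}
\end{lemm}

\begin{proof}
The lifts of a rotation with angles $\theta_j$ have spin eigenvalues $\pm\exp(\frac i2\sum\pm\theta_j)$. The nonzero angles are $\pi$ for an involution of the alternating group, $2\pi/3$ for a $3$-cycle, and $2\pi/5,4\pi/5$ for a $5$-cycle. This gives (1), and shows that $-1$ is the only involution of $B$. A Sylow $3$-subgroup contains lifts of $3$-cycles, so (2) follows. In (3), the stabiliser of a unit has order $\leq3$, so its orbit has at least $240$ elements.
\end{proof}

\section{Matrices whose adjoint has a large minimum}\label{secclass}

\subsection{Statement}\label{parstat}

Any $T$ containing $\Omega$ is equivalent to $(2,2,t;x,0,1)$, where $x$ only matters modulo $3$. Its determinant is $3t-2\N(x)$. If $x$ has least norm in its class, then by (O3) and Lemma \ref{lemA6} (3) the class of $T$ depends only on $t$ and $\N(x)$. We denote by $T_1$, $T_2$ and $T_3$ the matrices obtained for
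$$(t,\N(x))=(3,4),\qquad(2,2),\qquad(3,3).$$
We have $\det T_n=n$.

Consider next the matrices $(2,2,3;x,y,0)$ with $\N(x)=\N(y)=2$, which have determinant $4$. Only the classes of $x$ and $y$ modulo $2$ matter. By (O4) these amount to a Lagrangian and a singular vector of $\OO/2\OO$, and $\Sigma$ has two orbits on such pairs. We obtain two classes: $U_1$ if $xy\in2\OO$, and $U_2$ otherwise. We have $U_1^\#\in2J$ and $U_2^\#\notin2J$.

\begin{prop}\label{propclass}
Let $T>0$ be in $J$, and set $n=\det T$ and $d=d(T)$. Assume $m(T)\geq2$ and $6n\leq7d$. Then $(n,d)$ is one of
$$(1,2),\quad(2,2),\quad(3,3),\quad(4,4),\quad(5,5),\quad(7,6),\quad(8,8).$$
For $n\neq4$, the class of $T$ is determined by $n$, and it is that of $T_n$ for $n\leq3$. For $n=4$, we have $T\simeq U_1$ or $T\simeq U_2$.
\end{prop}

We do not claim that all these classes exist. For $n\leq2$, the hypothesis $6n\leq 7d$ follows from $m(T)\geq2$. In particular, $T_1$ is the indecomposable element of Elkies and Gross, for which $m=d=2$.

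Set $m=m(T)$. By \eqref{mordell} we have $m^2/2\leq d\leq7m/3$ and $d^2/2m\leq n\leq 7d/6$. This leaves the following pairs $(n,d)$:
$$\begin{array}{ll}
m=2:&(1,2),\ (2,2),\ (3,3),\ (4,4);\\
m=3:&(5,5),\ (6,6),\ (7,6);\\
m=4:&(8,8),\ (9,8).
\end{array}$$
We take $a=m$ and write $R=R(T)$. We have $\det R=mn$, and $\min R=d$ by Lemma \ref{lembin}. The rest of this section treats these nine cases.

\subsection{Determinants $1$, $2$, $3$, $6$, $8$ and $9$}

If $n\leq3$ and $R$ takes the value $3$, then $T$ contains $\Omega$, and $m=2$ forces $T\simeq T_n$. By Lemma \ref{lembin}, the only other possibility with $n\leq3$ is $n=2$ and $R=2I_2$. In that case, reducing $y$ and $z$ modulo $2$ gives $a=b=c=2$. We may then argue with each of the three indices in the role of the first. Either we get $T\simeq T_2$, or the three matrices $R$ lie in $2L$. The latter means $T^\#\in2J$, which contradicts $\det T^\#=4$.

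If $n=6$, we may assume $R=3\Lambda$. Reducing $y$ and $z$ modulo $3$ gives $a=b=c=3$. The three matrices $R$ then lie in $3L$, so $T^\#\in3J$. This contradicts $\det T^\#=36$.

If $d=8$, then $T$ contains $2\Lambda$. So $n$ is even, $n=8$, and we may assume $R=4\Lambda$. Reducing modulo $4$ gives $a=b=c=4$, and as above $T^\#\in4J$. Thus $8T=(T^\#)^\#$ lies in $16J$. The matrix $T/2$ is therefore integral, with determinant $1$ and minimum $2$, and $T\simeq2T_1$.

\subsection{Determinant $4$}

Here $R\simeq2\Lambda$. We have $(y,z)\not\equiv0\bmod2$, since otherwise $T\simeq2\oplus\Lambda$ and $d\leq2$. The following lemma concludes this case.

\begin{lemm}\label{lem4}
If $a=2$, $R(T)\simeq2\Lambda$ and $(y,z)\not\equiv0\bmod2$, then $T\simeq U_1$ or $T\simeq U_2$.
\end{lemm}

\begin{proof}
Let $P$ be the set of nonzero $(y,z)\in(\OO/2\OO)^2$ with $\N(y)\equiv\N(z)\equiv0$ and $yz\equiv0$. By (O4),
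\begin{equation}\label{cardP}
|P|=2\cdot135+135\cdot15=2295 .
\end{equation}
Our pair lies in $P$, as $R(T)\in2L$. For each of the $18$ null vectors $v$ with $\langle R(T),v\rangle=4$, the condition $z_v\equiv0$ defines a subset $P_v\subset P$ with $135$ elements. If $\langle v,v'\rangle=1$, we may take $(z_v,z_{v'})=(z,\bar y)$, so $P_v\cap P_{v'}$ is empty. If $\langle v,v'\rangle=2$, we may take $(z_v,z_{v'})=(z,z+\bar y\lambda)$ with $\N(\lambda)=2$, so $|P_v\cap P_{v'}|=15$. Since $18\cdot135-9\cdot15=2295$, the sets $P_v$ cover $P$.

We may thus assume $T=(2,2,c;x,y,0)$, with $x$ and $y$ of least norm modulo $2$. Then $R(T)=[4,2x,2c-\N(y)]$. This matrix has minimum $4$ and determinant $8$, so $\N(x)=2$ and $2c-\N(y)=4$. As $y\neq0$, we get $\N(y)=2$ and $c=3$.
\end{proof}

\subsection{Determinant $5$}

Choose units $\alpha_3,\dots,\alpha_6$ with $(\alpha_i,\alpha_j)=1$ for $i\neq j$. The six null vectors
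$$v_1=[1,0,0],\qquad v_2=[0,0,1],\qquad v_i=[1,\alpha_i,1]\quad(3\leq i\leq6)$$
have pairwise product $1$. Their sum $[5,\rho,5]$ has $\N(\rho)=10$, determinant $15$ and minimum $5$. By Lemma \ref{lembin} we may assume that it is $R$. The class of $T$ is then determined by an element of
$$X=\{(y,z)\in(\OO/3\OO)^2\mid\N(y)\equiv\N(z)\equiv1,\ \overline{yz}\equiv-\rho\}.$$
Here $z$ is an arbitrary class with $\N(z)\equiv1$, and it determines $y$. So $|X|=2160$ by (O2).

Let $X_i\subset X$ be the subset where $z_{v_i}$ is congruent to a unit. It has $240$ elements. The corresponding matrices contain a block $[3,u,2]$, so they are excluded by $m=3$. We claim that the $X_i$ are disjoint. By symmetry it is enough to consider $X_1\cap X_2$. An element of this set gives $\rho=3x-u$ with $x\in\OO$ and $u$ a unit. From $\N(\rho)=10$ we get $(x,u)=3\N(x)-3$, hence $\N(x)=1$ and $(x,u)=0$ by the Cauchy--Schwarz inequality. But then $\langle R,[1,x,1]\rangle=4<\min R$, which proves the claim.

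The complement $Y$ of the $X_i$ thus has $720$ elements. Let $B$ be the group attached by Lemma \ref{lemA6} to the roots $v_i-v_j$. It fixes $R$ and acts on $Y$. We shall show that this action is transitive, which will finish the case $n=5$.

No special element of $B$ fixes a point of $X$. This is clear for $-1$. If $g$ has order $5$, then $g-1$ is invertible modulo $3$. If $g$ lifts a $3$-cycle, we may assume that it permutes $v_4,v_5,v_6$. Then $g\in\Sigma$ and $\N(gz-z)=3\N(z)$, so $gz\equiv z\bmod3$ would give $\N(z)\equiv0\bmod3$. Consequently, every orbit of $B$ in $Y$ has $720$ or $240$ elements.

Suppose that there are three orbits of size $240$. The roots of $\OO$ orthogonal to the $\alpha_i$ form a system of type $\mathsf{A}_4$, whose alternating group lifts to a subgroup $C\simeq\SL_2(\mathbb{F}_5)$ of $\Spin(L)$. This perfect group fixes each $v_i$ and commutes with $B$. So it preserves each orbit $B/Z$, where $|Z|=3$, and acts on it through $N_B(Z)/Z$. The latter group is solvable, so $C$ acts trivially on $Y$. This is absurd, since $-1\in C$.

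\subsection{Determinant $7$}

We use the usual coordinates of $\mathsf{E}_8$, with orthonormal basis $\varepsilon_1,\dots,\varepsilon_8$ for $(\,,)$. The sum of the seven null vectors $[1,\varepsilon_1+\varepsilon_i,1]$, $i\geq 2$, has determinant $21$ and minimum $6$. By Lemma \ref{lembin} we may assume
$$R=[7,\,6\varepsilon_1+2u,\,7],\qquad u=\tfrac12(\varepsilon_1+\dots+\varepsilon_8).$$
Reducing modulo $3$ gives $\N(y)=\N(z)=2$ and $b=c=3$. The element $\overline{yz}+2u$ lies in $3\OO$ and has norm $\leq16$. It is not three times a unit $u'$, because $\N(3u'-2u)=13-6(u,u')\neq4$. So it is zero, and $x=2\varepsilon_1$. Thus $T=(3,3,3;x,y,z)$ satisfies
\begin{equation}\label{cond7}
\N(x)=\N(y)=\N(z)=2,\qquad\overline{yz}=-2u\ \text{ with }\N(u)=1,\qquad(x,u)=1 .
\end{equation}

Now use the second index in place of the first. With $p=\overline{zx}$, the matrix $[7,3y-p,7]$ has minimum $\geq6$. Choose coordinates in which $y=2\varepsilon_1$. We have $(y,p)=\Tr(xyz)=-2$, so $p=(-1,p_2,\dots,p_8)$ with $p_j\in\Z$ and $\sum_{j\geq2}p_j^2=7$. The values on the vectors $[1,\varepsilon_1\pm\varepsilon_j,1]$ are $7\pm p_j$. Hence $p_j=\pm1$ for all $j$, and exactly one of $p$ and $p+y$ is twice a unit $u'$. We say accordingly that $T$ has type 1 or type 2.

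The matrices of a given type satisfying \eqref{cond7} form a single $\Sigma$-orbit. Indeed, the rotations of $\OO$ are transitive on the pairs $(x,u)$. Such a pair is orthogonal to a root system $\mathsf{A}_5$, so its stabiliser is transitive on the units $u'$ by Lemma \ref{lemA6}. Finally, $(x,u,u')$ determines $y$ and $z$: we have $\bar z=-uy$ and $p=-\bar x(uy)$, and both $y\mapsto p$ and $y\mapsto p+y$ are injective since $\N(p)=2\N(y)$.

It remains to link the two types. Take $x\in\OO$ with $x^2=x-2$. Then $(3,3,3;x,-x,\bar x)$ satisfies \eqref{cond7} with $u=1$, and has type 1. Exchanging the last two indices gives $(3,3,3;\bar x,x,-\bar x)$. This matrix also satisfies \eqref{cond7}, and has type 2 since $p+y=x-x^2=2$. The proof of Proposition \ref{propclass} is complete.

\section{Vanishing results in weight at most $22$}\label{secvan}

\subsection{A valence inequality}

Let $(A,Q)$ be the discriminant form of an even lattice which is rationally isometric to $\mathsf{E}_8$ or $\mathsf{E}_8^2$. The maximal even lattices containing it are unimodular. Hence each isotropic element of $A$ lies in a \emph{Lagrangian}, that is, an isotropic subgroup equal to its orthogonal. Denote by $v\mapsto\hat v$ the unitary Fourier transform of $\C^A$. By a \emph{form of weight $w$ for $A$} we mean a holomorphic function $f=(f_\gamma)_{\gamma\in A}$ on the upper half-plane, bounded at infinity, such that
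$$f_\gamma(\tau+1)=e^{-2i\pi Q(\gamma)}f_\gamma(\tau),\qquad f(-1/\tau)=\tau^w\hat f(\tau).$$

\begin{lemm}\label{lemval}
Let $f=v\,q^{\kappa}+\cdots$ be a form of even weight $w$ for $A$, with $v\neq0$ and $\kappa>0$.
\begin{enumerate}
\item We have $\kappa\leq w/12$. If $\kappa=w/12$ and $v_0=0$, then $\sum_{\gamma\in A}v_\gamma=0$.
\item If $w=14$, then $\sum_{\gamma\in H}v_\gamma=0$ for every Lagrangian $H$.
\item Assume $w\leq14$, $\kappa\in\{1,7/6\}$ and $v_0=0$. Then the nonzero coordinates of $v$ are not all equal.
\end{enumerate}
\end{lemm}

\begin{proof}
We use the classical device of dividing by a power of $\eta$. The function $\|f/\eta^{2w}\|^2$ is subharmonic and $\SL_2(\Z)$-invariant. If $\kappa\geq w/12$ it is bounded, hence constant. Then $f=\eta^{2w}v$, so $\kappa=w/12$ and $\hat v=\pm v$. This proves (1). For (2), note that $\sum_{\gamma\in H}f_\gamma$ lies in $\Sk_{14}(\SL_2(\Z))=0$. In (3), either $\kappa=w/12$ and (1) applies, or $(w,\kappa)=(14,1)$. In the latter case $v$ is supported on isotropic elements, and (2) applies.
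\end{proof}

Let $F\in\Mk_k(\Gamma)$, with coefficients $\co$, and let $S>0$ be in $L$. Write $(S,r,t)$ for the matrix with upper left block $S$ and last column $(r,t)\in\OO^2\times\Z$. Its class depends only on its determinant and on the image $\gamma$ of $r$ in $A_S=\OO^2/S\OO^2$. The group $A_S$ is the discriminant form of the rank $16$ lattice defined by $S$, and has order $(\det S)^8$. The theta decomposition of Fourier--Jacobi coefficients \cite[\S5]{KY} says that the series
$$f^S_\gamma=\sum_t\co(S,r,t)\,q^{\det(S,r,t)/\det S}$$
make up a form $f^S$ of weight $k-8$ for $A_S$.

\subsection{Matrices of minimum $1$}

Let $\beta$ be a function on the classes of positive elements of $L$. We say that $\beta$ has \emph{weight} $w$ if, for each $a\geq1$, the series $\sum_t\beta([a,\gamma,t])\,q^{t-\N(\gamma)/a}$ make up a form of weight $w$ for $\OO/a\OO$. There are two examples. If $F\in\Sk_k(\Gamma)$, then $S\mapsto\co(1\oplus S)$ has weight $k-8$. The coefficients of a cusp form of weight $k$ on the domain of degree $2$ have weight $k-4$.

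\begin{lemm}\label{lemdeg2}
Let $\beta$ have even weight $w\leq16$, with $\beta(I_2)=0$. If $w=16$, assume also $\beta(\Lambda)=0$. Then $\beta=0$.
\end{lemm}

\begin{proof}
Suppose not. Choose $S$ of least determinant $n$ with $\beta(S)\neq0$, and put $a=\min S$. We have $a^2\leq2n$ and $n/a\leq w/12\leq4/3$. Hence $(a,n)$ is $(1,1)$ or $(2,2)$, and so $S\simeq\Lambda$. This holds for every choice of $S$, and is excluded for $w=16$. For $w\leq14$, consider the form attached to $a=2$. It has $\kappa=1$ and $v_0=\beta([2,0,1])=0$, and all nonzero coordinates of $v$ equal $\beta(\Lambda)$. This contradicts Lemma \ref{lemval} (3).
\end{proof}

For the rest of this section, $F$ is a cusp form of even weight $k\leq22$, and $w=k-8$. \emph{If $k=20$, we assume $\co(I)=\co(T_1)=0$.} Our aim is to prove $F=0$.

For $k\neq20$, the form $f^{I_2}$ lies in $\Sk_w(\SL_2(\Z))=0$. So $\co(I)=0$ in all cases, and Lemma \ref{lemdeg2} gives
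\begin{equation}\label{min1}
\co(T)=0\qquad\text{whenever }m(T)=1 .
\end{equation}

\subsection{The coefficient at $T_1$}

\begin{lemm}\label{lemT1}
We have $\co(T_1)=0$.
\end{lemm}

\begin{proof}
We may assume $k\neq20$. Let $S$ be $\Lambda$ or $\Omega$, and put $p=\det S$. The form $g=f^S_0$ lies in $\Sk_w(\Gamma_0(p))$, and $g=\co(2\oplus S)q^2+\cdots$ by \eqref{min1}. If $W$ is the Fricke involution, the transformation law of $f^S$ gives
\begin{equation}\label{fricke}
p^{4-w/2}\,g|W=\sum_\gamma f^S_\gamma(p\tau)=n_{S,1}\,\co(T_1)\,q+n_{S,2}\,\co(T_2)\,q^2+\cdots .
\end{equation}
The second equality uses \eqref{min1} and Proposition \ref{propclass}. The integers $n_{S,i}$ are positive, since $T_1$ and $T_2$ contain both $\Lambda$ and $\Omega$.

If $w\leq10$, no nonzero element of $\Sk_w(\Gamma_0(2))$ is $O(q^2)$, and we are done. So assume $w=14$. For $p=2,3$, let $G_p$ be the modular form of weight $2$ for $\Gamma_0(p)$ with constant term $1$. We have $G_2=1+24q+\cdots$, $G_3=1+12q+\cdots$ and $G_p|W=-G_p$.

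Take first $S=\Lambda$. As $\dim\Sk_{14}(\Gamma_0(2))=2$, we have $g=\co(2\oplus\Lambda)\,\Delta(2\tau)\,G_2$. The left side of \eqref{fricke} is
$$-2^{-9}\,\co(2\oplus\Lambda)\,\Delta G_2=-2^{-9}\,\co(2\oplus\Lambda)\,(q+0\cdot q^2+\cdots).$$
Hence $\co(T_2)=0$ and
\begin{equation}\label{rel1}
\co(2\oplus\Lambda)=-512\,n_{\Lambda,1}\,\co(T_1).
\end{equation}

Take next $S=\Omega$, and put $\psi=\eta(\tau)^{12}\eta(3\tau)^{12}=q^2+\cdots$, which is fixed by $W$. As $\dim\Sk_{14}(\Gamma_0(3))=3$, we have $g=G_3\,(\co(2\oplus\Omega)\,\psi+3^6s\,\Delta(3\tau))$ for some $s\in\C$. The left side of \eqref{fricke} is
$$-\tfrac1{27}\,G_3\,(\co(2\oplus\Omega)\,\psi+s\Delta)=-\tfrac1{27}\big(sq+(\co(2\oplus\Omega)-12s)\,q^2+\cdots\big).$$
Since $\co(T_2)=0$, we obtain
\begin{equation}\label{rel2}
\co(2\oplus\Omega)=-324\,n_{\Omega,1}\,\co(T_1).
\end{equation}

Finally take $S=2I_2$, so that $A_S=(\OO/2\OO)^2$. The two factors are the orthogonals of each other, and exchanging them preserves $f^S$. The sum $h$ of the $f^S_\gamma$ over one factor is therefore a cusp form of weight $14$ for the group generated by $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$. By (O2) and \eqref{min1},
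$$h=135\,\co(2\oplus\Lambda)\,q+120\,\co(2\oplus\Omega)\,q^{3/2}+\cdots .$$
So $h/\Delta$ is a modular form of weight $2$ for this group, hence a multiple of $G_2(\frac{\tau+1}2)=1-24q^{1/2}+\cdots$. This gives $\co(2\oplus\Omega)=-27\,\co(2\oplus\Lambda)$. Together with \eqref{rel1} and \eqref{rel2} we get $(27\cdot512\,n_{\Lambda,1}+324\,n_{\Omega,1})\,\co(T_1)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{parend}

Suppose $F\neq0$, and let $n$ be the least determinant of a matrix with nonzero coefficient. Let $T$ be any such matrix of determinant $n$, and $S$ a block of determinant $d=d(T)$ contained in $T$. The form $f^S$ has leading exponent $\kappa=n/d$, so $n/d\leq w/12\leq7/6$. By \eqref{min1}, Proposition \ref{propclass} applies to $T$. By Lemma \ref{lemT1} we have $n\neq1$, so $\kappa$ is $1$ or $7/6$.

The leading coefficient $v$ of $f^S$ satisfies $v_0=0$. Indeed, $f^S_0$ has integral exponents, and $\co(S\oplus1)=0$. If $n\neq4$, all the matrices of determinant $n$ with nonzero coefficient are equivalent. This contradicts Lemma \ref{lemval} (3).

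So $n=4$. Put $u_i=\co(U_i)$; it remains to show $u_1=u_2=0$. Consider $S=2I_2$. If $T=(2,2,t;x,y,0)$ has determinant $4$ and a nonzero coefficient, then $R(T)\simeq2\Lambda$, so $x$ is singular modulo $2$, and likewise $y$. The coefficient of $q$ in $f^S_{(x,y)}$ is therefore $0$, unless $x$ and $y$ are both singular. In that case it is $u_1$ if $xy\equiv0$, and $u_2$ otherwise.

\smallskip
\emph{Case $k=22$.} Let $H_1$ be the left annihilator of a singular class $y_0$, and let $H_2$ be any Lagrangian of $\OO/2\OO$. Among the $225$ pairs of nonzero elements in $H_1\times H_2$, we count those with $xy\equiv0$ by means of (O4). There are $15+14\cdot3=57$ of them if $y_0\in H_2$, and $7\cdot3=21$ otherwise. Lemma \ref{lemval} (2) gives $57u_1+168u_2=0$ and $21u_1+204u_2=0$. So $u_1=u_2=0$.

\smallskip
\emph{Case $k=20$.} Lemma \ref{lemval} (1) gives $135\,(15u_1+120u_2)=0$, that is, $u_1+8u_2=0$. For a second relation we use $S=\Lambda'$. Let $T=(2,3,t;x,y,z_0)$ have determinant $4$, and write $R(T)=[4,\rho,2t-\N(y)]$. Once we fix representatives for $\rho$ modulo $4$, the elements of $A_S$ correspond to the pairs $(\rho,\,y\bmod2)$ with $\rho\equiv\overline{yz_0}\bmod2$.

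A nonzero coefficient requires $R(T)\simeq2\Lambda$, that is, $\rho=2\rho_0$ with $\rho_0$ singular; we take $\N(\rho_0)=2$. This leaves $135\cdot16=2160$ elements of $A_S$, and each of them gives $U_1$ or $U_2$ by Lemma \ref{lem4}. Let $n_1$ be the number giving $U_1$. From $x=\rho_0+\overline{yz_0}/2$ and $2t-\N(y)=4$, we find that the last two entries of $T^\#$ are
$$\overline{z_0\rho_0}-2y\qquad\text{and}\qquad\overline{\rho_0y}-2z_0 .$$
If $T\simeq U_1$, we thus have $z_0\rho_0\equiv0$, which leaves $15$ choices for $\rho_0$. We also have $\rho_0y\equiv yz_0\equiv0$, which leaves at most $8$ choices for $y$ by (O4). Hence $n_1\leq120$. Lemma \ref{lemval} (1) gives $n_1u_1+(2160-n_1)u_2=0$. As $n_1\neq240$, this relation is independent of the first one, and $u_1=u_2=0$.

\smallskip
We have proved that $\Sk_k(\Gamma)=0$ for $k\leq22$, $k\neq20$, and that the map of Theorem \ref{thm2} is injective. In the remaining even weights, $\Sk_k(\Gamma)\neq0$ by \cite[Thm.~1.1]{KY}. This proves Theorem \ref{thm1}.\qed

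\section{A second cusp form of weight $20$}\label{secex}

For a modular form $F$ we use the following linear functionals:
\begin{gather*}
c_i=\co(\diag(i,0,0)),\qquad b_{ij}=\co(\diag(i,j,0)),\qquad a_{ijl}=\co(\diag(i,j,l)),\\
b_\Lambda=\co(\Lambda\oplus0),\qquad\nu=b_\Lambda-b_{12},\qquad\lambda=\co(I)-\co(T_1),\\
\theta=\co(2I)-\co(2T_1)+8\,\big(765\,a_{112}+5256\,\co(1\oplus\Lambda)-6021\,\co(T_2)\big).
\end{gather*}
We have to find a cusp form of weight $20$ with $\lambda\neq0$.

Over $\Z_p$, each element of $J$ can be diagonalised \cite[\S3]{KKY}, which defines its \emph{elementary divisors}. The functionals $\nu$, $\lambda$ and $\theta$ vanish on any form whose coefficients depend only on the elementary divisors. We also recall from \cite{EG} that $T_1^\#\simeq T_1$, and that there are exactly $819$ elements $v\geq0$ of rank $1$ with $(v,T_1)=2$.

\subsection{The Hecke operator at $2$}

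Let $g_1(a,b,c;x,y,z)=(a/2,2b,2c;2x,y,z)$. This map multiplies the determinant by $2$. The cosets in $M\backslash Mg_1M$ correspond to the $N=139503$ elements $\xi$ of rank $1$ in $J/2J$, the coset of $g_1$ corresponding to $\diag(1,0,0)$.

Let $\Hk$ be the Hecke operator of $\Mk_k(\Gamma)$ attached to $Z\mapsto2Z$. Its cosets are indexed by the $\mathbb{F}_2$-points of the variety of Siegel parabolic subgroups. These form four orbits under a Siegel parabolic subgroup, of sizes $2^{27}$, $2^{10}N$, $2N$ and $1$. They are represented by affine maps of $\mathfrak{T}$ whose linear parts multiply the determinant by $1/8$, $1/2$, $2$ and $8$ respectively. After normalising by a power of $2$, we get as in the Siegel case
\begin{multline}\label{hecke}
\co_{\Hk F}(T)=\co_F(2T)+2^{k-17}\sum_{g\in M\backslash Mg_1M}\co_F(gT)\\
+2^{2k-26}\sum_{g\in M\backslash Mg_1^{-1}M}\co_F(gT)+2^{3k-27}\co_F(T/2),
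\end{multline}
where $\co_F$ is extended by zero outside $J$.

\begin{lemm}\label{lemhecke}
For $F\in\Mk_{20}(\Gamma)$ we have $\lambda(\Hk F)=\theta(F)$.
\end{lemm}

\begin{proof}
If $\det T=1$, only the first two terms of \eqref{hecke} contribute. The matrix $T_\xi=gT$ attached to $\xi$ is integral exactly when $(\xi,T)$ is even. The number of such $\xi$ is the same for $I$ and $T_1$, since they are equivalent over $\Z_2$. By Proposition \ref{propclass}, an integral $T_\xi$ is equivalent to $\diag(1,1,2)$, to $1\oplus\Lambda$ or to $T_2$, according as the number of elements $v\geq0$ of rank $1$ with $(v,T_\xi)=1$ is $2$, $1$ or $0$.

These elements correspond to the $v\geq0$ of rank $1$ with $(v,T)=1$ in a lattice $J_\xi$, which is $g_1J$ when $\xi=\diag(1,0,0)$. Inspecting $g_1J$ shows that an element $v$ of rank $1$ lies in $J_\xi$ in exactly two cases:
\begin{itemize}
\item[(a)] $2v\in J$ and $2v\equiv\xi\bmod2$;
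\item[(b)] $v\in J$ and $\xi\times v\equiv0\bmod2$.
\end{itemize}

Let $T=I$. In case (a), $2v$ is one of the $720$ matrices $(1,1,0;0,0,u)$, up to a permutation of the indices. This gives $360$ classes $\xi$, with two elements $v$ each. In case (b), take for instance $v=\diag(1,0,0)$. Then $\xi=(0,0,0;0,y,z)$, with $(y,z)$ in the set $P$ of \eqref{cardP}. Of these classes, $270$ have a single nonzero entry, and these also arise from a second $v$. So $\diag(1,1,2)$ occurs $360+3\cdot135=765$ times, and $1\oplus\Lambda$ occurs $3\cdot(2295-270)=6075$ times.

Let $T=T_1$. Only case (a) occurs, with $819$ possibilities for $2v$. They are distinct modulo $2$. Indeed, if two of them satisfy $w\equiv w'$, then $w\times w'=-(w-w')^\#$ lies in $4J$. It is also $\geq0$, of rank $\leq1$, and $(w\times w',T_1^\#)\leq(w,T_1)(w',T_1)=4$. As $d(T_1)=2$, it is zero, so $w=w'$. Thus $\diag(1,1,2)$ does not occur, and $1\oplus\Lambda$ occurs $819$ times. The lemma follows by subtraction.
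\end{proof}

This count also shows that some matrix of determinant $2$ has minimum $2$, so that $m(T_2)=d(T_2)=2$.

\subsection{Products of Eisenstein series}

We recall the results we need from \cite{Karel,Kim}. The form $\E_4$ has constant term $1$. Its coefficient at an element $v\geq 0$ of rank $1$ and content $j$ is $240\,\sigma_3(j)$, and its other coefficients vanish. For even $k\geq12$, the series $\E_k$ is holomorphic and its coefficients depend only on the elementary divisors. With $e_k=2/\zeta(1-k)$, we have $c_0=1$, $c_j=e_k\sigma_{k-1}(j)$, and for $S>0$ in $L$,
\begin{align*}
\co(S\oplus0)&=e_ke_{k-4}\sum_{j\mid S}j^{k-1}\sigma_{k-5}(\det S/j^2),\\
\co(1\oplus S)&=e_ke_{k-4}e_{k-8}\sum_{j\mid S}j^{k-5}\sigma_{k-9}(\det S/j^2).
\end{align*}
Here $e_4=240$, $e_8=480$, $e_{12}=\frac{65520}{691}$, $e_{16}=\frac{16320}{3617}$ and $e_{20}=\frac{13200}{174611}$.

\begin{lemm}\label{lemmult}
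When a modular form is multiplied by $\E_4$, the coefficients $c_0$ and $\co(T_1)$ do not change, and the following ones increase by the indicated amounts.
$$\begin{array}{l|l||l|l}
c_1&240c_0&a_{112}&480b_{12}+240a_{111}+2160b_{11}\\
c_2&240c_1+2160c_0&a_{122}&240b_{22}+480a_{112}+4320b_{12}\\
b_{11}&480c_1&&\qquad+\,57600b_{11}\\
b_{12}&240c_2+2160c_1+240b_{11}&\co(1\oplus\Lambda)&240b_\Lambda+4320b_{11}\\
b_\Lambda&4320c_1&\co(T_2)&720b_{11}\\
b_{22}&480b_{12}+4320c_2+57600c_1&\co(2I)&720a_{122}+6480b_{22}+172800b_{12}\\
a_{111}&720b_{11}&\co(2T_1)&196560b_\Lambda
\end{array}$$
In particular, $\lambda$ increases by $720\,b_{11}$, and $\theta$ increases by
$$720\,(a_{122}+2040\,a_{111}+9\,b_{22}+4320\,b_{12}+13743\,b_\Lambda+222480\,b_{11}).$$
\end{lemm}

\begin{proof}
For each $T$ we must list the $v\geq0$ of rank $1$ with $T-v\geq0$. For $T>0$ this condition reads $(v,T^\#)\leq\det T$. In particular there is no such $v$ for $T_1$.

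If $T$ is diagonal with entries $\leq2$, then $v$ is either diagonal, or a block $[1,u,1]$ placed at two indices where $T$ has the entry $2$. For $\Lambda\oplus0$ we find the $18$ null vectors with $\langle\Lambda,v\rangle=2$. For $1\oplus\Lambda$ we find these and $\diag(1,0,0)$.

For $T=T_2$, the condition is $(v,T^\#)=2$, and it has a solution. We have $((T-v)^\#,T)=2$, so $(T-v)^\#$ is primitive and $T-v\simeq I_2\oplus0$. Hence $T$ is a sum of three solutions. The solutions are primitive idempotents in the real Jordan algebra with unit $T$. Two distinct ones satisfy $(v\times v',T)\leq2$, with equality only if they are orthogonal. As $m(T)=2$, they are orthogonal, so there are exactly three solutions.

For $T=2T_1$ there are $819$ solutions. The element $(T-v)^\#=4T_1^\#-2\,T_1\times v$ lies in $2J$ and has product $4$ with $T_1$. So it is twice a primitive element, and $T-v\simeq S\oplus0$ with $\det S=2$. If $S\simeq[1,0,2]$, then $2T_1-2v'\geq0$ for some $v'\geq0$ of rank $1$, which we have excluded. Thus $S\simeq\Lambda$.
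\end{proof}

Define $K_{12}\in\Mk_{12}(\Gamma)$ and $K_{16}\in\Mk_{16}(\Gamma)$ by
$$\E_{12}=\E_4^3-\frac{432000}{691}K_{12},\qquad \E_{16}=\E_4^4-\frac{3456000}{3617}\E_4K_{12}+\frac{113218560000}{691\cdot3617}K_{16}.$$
Starting from the constant $1$, Lemma \ref{lemmult} and the formulas for $\E_{12}$ and $\E_{16}$ give Table \ref{tab1}. One more multiplication by $\E_4$ gives Table \ref{tab2}.

\subsection{Proof of Theorem \ref{thm2}}

Consider the form of weight $20$
$$F=\frac{174611}{2160000}\,(\E_4^5-\E_{20})-97\,\E_4^2K_{12}+8736\,\E_4K_{16}.$$
Table \ref{tab2} gives $c_0(F)=c_1(F)=\nu(F)=0$ and
\begin{equation}\label{ratio}
\lambda(F)=297024\cdot31,\qquad\theta(F)=-297024\cdot86956416 .
\end{equation}
We also have $b_{11}(F)\neq0$, since only the term coming from $\E_{20}$ has $3617$ in its denominator.

Let $G$ be any element of $\Mk_{20}(\Gamma)$ with $c_0=c_1=\nu=0$. Write $\sum\alpha(j)q^j=q+216q^2+\cdots$ for the normalised element of $\Sk_{16}(\SL_2(\Z))$. We claim that the coefficients of $G$ vanish in rank $\leq1$, and that
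\begin{equation}\label{maass}
\co_G(S\oplus0)=b_{11}(G)\sum_{j\mid S}j^{19}\alpha(\det S/j^2)\qquad(S>0).
\end{equation}
The series $\sum c_jq^j$ lies in $\Mk_{20}(\SL_2(\Z))$ and is $O(q^2)$, so it is zero. The left side of \eqref{maass} is therefore the coefficient of a cusp form of weight $20$ on the domain of degree $2$. So is the right side, which is a Maa{\ss} lift \cite{EK}. The series $\sum b_{1j}q^j$ lies in $\Sk_{16}(\SL_2(\Z))$, so $b_\Lambda=b_{12}=216\,b_{11}$. Thus the two sides agree at $I_2$ and $\Lambda$, and the claim follows from Lemma \ref{lemdeg2}.

In particular, the singular coefficients of $F$ depend only on the elementary divisors, and they lie in $b_{11}(F)\,\Z$. Formula \eqref{hecke} preserves the rank and only involves local data at $2$. So the singular coefficients of $\Hk F$ have these two properties as well, and they vanish in rank $\leq1$. Hence $\Hk F$ satisfies $c_0=c_1=\nu=0$, and
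$$\mu=b_{11}(\Hk F)/b_{11}(F)$$
is an integer. By the claim, $\Hk F-\mu F$ is a cusp form. Lemma \ref{lemhecke} and \eqref{ratio} give
$$\lambda(\Hk F-\mu F)=-297024\,(86956416+31\mu).$$
This is nonzero, since $86956416\equiv21\bmod31$.

The Kim--Yamauchi lift of $\Delta$ has $\co(I)=\co(T_1)=1$. The map of Theorem \ref{thm2} is thus surjective. It is injective by \S\ref{parend}.\qed

\begin{rema}
The same computation in weight $16$ gives a check. There the factor $8$ in the definition of $\theta$ becomes $1/2$, and one finds $\lambda(\Hk K_{16})/\lambda(K_{16})=40824$. This time the ratio is an integer, in agreement with the vanishing of $\Sk_{16}(\Gamma)$.
\end{rema}

\subsection{Proof of the corollaries}

Let $F\in\Mk_k(\Gamma)$ with $k\leq20$ even. The three series
$$\textstyle\sum_{j\geq0}c_jq^j,\qquad\sum_{j\geq0}b_{1j}q^j,\qquad\sum_{j\geq0}a_{11j}q^j$$
are modular forms for $\SL_2(\Z)$, of weights $k$, $k-4$ and $k-8$. If the first one vanishes, the second is cuspidal. If both vanish and $k\leq18$, then $F=0$ by Lemma \ref{lemdeg2} and Theorem \ref{thm1}. Hence
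$$\dim\Mk_k(\Gamma)\leq\dim\Mk_k(\SL_2(\Z))+\dim\Sk_{k-4}(\SL_2(\Z))\qquad(k\leq18).$$
For $k=20$ we must add $3$ to this bound, for the coefficients $b_\Lambda$, $\co(I)$ and $\co(T_1)$.

For $k=6$ the second series has weight $2$, so $c_1=0$ and $F=0$. For $k=10$ the third series has weight $2$, so $b_{11}=0$, then $c_1=0$, and again $F=0$. In the other weights the bound is attained. For $k\leq18$, the forms
$$1;\quad\E_4;\quad\E_4^2;\quad\E_4^3,\ K_{12};\quad\E_{14};\quad\E_4^4,\ \E_4K_{12},\ K_{16};\quad\E_{18},\ \E_4\E_{14}$$
of a given weight are independent, as one sees on $c_0$, $c_1$ and $b_{11}$. For $k=20$, the four forms of Table \ref{tab2} are independent modulo $\Sk_{20}(\Gamma)$, as one sees on $c_0$, $c_1$, $\nu$ and $b_{11}$. This proves Corollary \ref{cor1}.

A holomorphic $27$-form on a smooth projective model of $\Gamma\backslash\mathfrak{T}$ pulls back to a cusp form of the canonical weight, which is $18$. So Corollary \ref{cor2} follows from Theorem \ref{thm1}.\qed

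\section{Tables}\label{sectab}

\begin{table}[htp]
\renewcommand{\arraystretch}{1.25}
{\scriptsize
\begin{tabular}{c|r|r|r|r|r}
&$\E_4^3$&$K_{12}$&$\E_4^4$&$\E_4K_{12}$&$K_{16}$\\ \hline
$c_0$&$1$&$0$&$1$&$0$&$0$\\
$c_1$&$720$&$1$&$960$&$1$&$0$\\
$c_2$&$179280$&$-24$&$354240$&$216$&$0$\\
$b_{11}$&$345600$&$480$&$691200$&$960$&$5$\\
$b_{12}$&$44582400$&$61920$&$172108800$&$173520$&$-120$\\
$b_\Lambda$&$3110400$&$-4416$&$6220800$&$-96$&$-120$\\
$b_{22}$&$815961600$&$-46080$&$23031475200$&$29629440$&$156480$\\
$a_{111}$&$82944000$&$115200$&$331776000$&$460800$&$2400$\\
$a_{112}$&$746496000$&$1036800$&$42799104000$&$59443200$&$309600$\\
$a_{122}$&$16671744000$&$23155200$&$783323136000$&$804902400$&$-230400$\\
$\lambda$&$82944000$&$132672$&$331776000$&$478272$&$2764$\\
$\theta$&$32087384064000$&$51324959232$&$396013142016000$&$462692777472$&$1017328896$
\end{tabular}}
\medskip
\caption{Coefficients in weights $12$ and $16$.}\label{tab1}
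\end{table}

\begin{table}[htp]
\renewcommand{\arraystretch}{1.25}
{\small
\begin{tabular}{c|r|r|r|r}
&$\E_4^5$&$\E_4^2K_{12}$&$\E_4K_{16}$&$\E_{20}$\\ \hline
$c_0$&$1$&$0$&$0$&$1$\\
$c_1$&$1200$&$1$&$0$&$e_{20}$\\
$b_{11}$&$1152000$&$1440$&$5$&$e_{20}e_{16}$\\
$\nu$&$-414720000$&$-453696$&$-1200$&$0$\\
$\lambda$&$829440000$&$1169472$&$6364$&$0$\\
$\theta$&$2304164413440000$&$2603589184512$&$4630836096$&$0$
\end{tabular}}
\medskip
\caption{Coefficients in weight $20$.}\label{tab2}
\end{table}

\end{document}
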